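\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\textstyle\bigwedge}

\begin{document}

\title[Symmetries of Fourier quasicrystals]{A crystallographic restriction for Fourier quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which rotational symmetries a uniformly discrete Fourier quasicrystal in $\R^d$, $d\ge 2$, can have. We prove that its point group preserves a nonzero subgroup of $\R^d$ of rank at most $d(d-1)$. In particular, the classical restriction $\varphi(n)\le d$ for lattices is replaced by $\varphi(n)\le d(d-1)$. The bound holds for all Bohr almost periodic Delone sets.

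Conversely, we construct Fourier quasicrystals with non-crystallographic symmetry. Those built from Singer difference sets attain the bound. We also show that an irreducible finite reflection group lies in the point group of a uniformly discrete Fourier quasicrystal if and only if it is a Weyl group or has type $H_3$.
\end{abstract}

\maketitle

\section{Introduction}

Take a lattice in $\R^d$ and an orthogonal transformation $g$ that preserves it. If all eigenvalues of $g$ are primitive $n$-th roots of unity, then the lattice is a module over the $n$-th cyclotomic ring, so that
\[
\varphi(n)\le d .
\]
In the plane this leaves the orders $1,2,3,4,6$ and is known as the crystallographic restriction. Cut-and-project sets, the usual models of quasicrystals, obey no such rule: every $n$ occurs in the plane (see e.g.\ Baake--Grimm \cite{BG}). The price is that their spectrum is dense, whereas the spectrum of a lattice is discrete by the Poisson summation formula.

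Here we give up periodicity but keep the summation formula. We consider Delone sets $\Lambda\subset\R^d$ such that
\[
\widehat{\sum_{x\in\Lambda}\delta_x}=\sum_{\xi\in S}c_\xi\delta_\xi,\qquad S\text{ locally finite},
\]
with a polynomial bound on the coefficients. These are the Delone Fourier quasicrystals. Non-periodic ones were found by Kurasov--Sarnak \cite{KS} on the line, and by Lawton--Tsikh \cite{LT} and Alon--Kummer--Kurasov--Vinzant \cite{AKKV} in every dimension. Recently Alon--Kummer \cite{AK} and Wei \cite{We} proved that all of them are sections of Lee--Yang varieties. This description does not say which symmetries are possible, and that is the problem we treat.

We do not know of a place where the problem is posed for Fourier quasicrystals. Its geometric form in dimensions two and three is older, and asks which symmetries allow continuous atomic surfaces that do not cross. Frenkel--Henley--Siggia \cite{FHS} found topological obstructions for pentagonal and icosahedral symmetry. Kalugin--Levitov \cite{KL} and Levitov \cite{Le} found three-dimensional structures, including icosahedral ones, that avoid them. We are not aware of a restriction valid in all dimensions.

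Our approach is to treat the frequencies as a vector space over $\Q$, on which the point group acts. First we attach to $\Lambda$ the rational span $L$ of a basis of $\R^d$ such that
\[
L\cap gL\neq 0\quad\text{for all $g$ in the point group}
\]
(Proposition~\ref{prop:form}). Next we extend to subspaces a theorem of Lov\'asz on intersecting families of sets (Lemma~\ref{lem:lovasz}). Together these give the main result (Theorem~\ref{thm:main}): for $d\ge2$ the point group preserves a nonzero subgroup of $\R^d$ of rank at most $d(d-1)$. For $g$ as above this means
\[
\varphi(n)\le d(d-1).
\]

In the other direction, we build symmetric Fourier quasicrystals from such spaces $L$ (Theorem~\ref{thm:construct}). For groups acting freely on the sphere the condition on $L$ is then necessary and sufficient (Corollary~\ref{cor:free}). The bound is attained for $d=2,3$, and for $d=q+1$ whenever $q$ is an odd prime power and $q^2+q+1$ is prime. In all even dimensions it is sharp up to a factor $2+o(1)$. For instance, the prime orders of rotations without fixed vectors that preserve a Delone Fourier quasicrystal in $\R^4$ are exactly
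\[
2,\ 3,\ 5,\ 7,\ 11,\ 13
\]
(Example~\ref{ex:singer}).

The last section settles the case of irreducible reflection groups (Theorem~\ref{thm:coxeter}). Apart from Weyl groups only the icosahedral group $H_3$ occurs. The group $H_4$ passes the rank test, and we exclude it by using its action on the rational span of the $E_8$ lattice. We do not classify all point groups, and we do not treat transformations that preserve only the intensities $|c_\xi|$.

Several ingredients have earlier sources. The description of the sheets in Section~\ref{sec:sheets} is due to Lawton \cite{La} for sets of toral type. The use of forced intersections as an obstruction goes back to \cite{FHS}. We do not claim as new the planar obstruction, the obstruction to icosahedral mirrors, or the existence of disjoint icosahedral atomic surfaces, for which see \cite{FHS,KL,Le}. Favorov \cite{Fa} used uniformly discrete unions of incommensurate lattices to answer a question of Lagarias. None of our proofs depends on these papers.

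\section{Hulls of almost periodic sets}\label{sec:hull}

A subset of $\R^d$ is \emph{$r$-separated} if its distinct points are at distance at least $r$. It is a \emph{Delone set} if it is $r$-separated for some $r>0$ and meets every ball of some fixed radius. We write $\mu_\Lambda=\sum_{x\in\Lambda}\delta_x$.

Following \cite{AKKV}, a Delone set $\Lambda$ is a \emph{Fourier quasicrystal} if $\widehat{\mu}_\Lambda=\sum_{\xi\in S}c_\xi\delta_\xi$, where $c_\xi\ne0$, the set $S$ is locally finite, and $\sum_{|\xi|\le R}|c_\xi|$ grows at most polynomially in $R$.

Let $\rho$ be the Hausdorff distance between nonempty closed subsets of $\R^d$. It is complete and invariant under isometries of $\R^d$.

\begin{dfn}
The \emph{hull} $\Omega$ of a Delone set $\Lambda$ is the $\rho$-closure of the set of its translates. We call $\Lambda$ (Bohr) \emph{almost periodic} if $\Omega$ is compact. Its \emph{point group} is
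\[
P(\Lambda)=\{g\in O(d)\mid g\Lambda\in\Omega\}.
\]
\end{dfn}

Every member of $\Omega$ has hull $\Omega$. Hence $P(\Lambda)$ is the stabilizer of $\Omega$ in $O(d)$, and it contains the linear part of every isometry that preserves $\Lambda$. A compact $\Omega$ is also the closure of the translates in the local topology, so $P(\Lambda)$ is the point group in the usual sense of aperiodic order.

\begin{lem}\label{lem:fqap}
A Delone Fourier quasicrystal is almost periodic, and its point group is finite.
\end{lem}

\begin{proof}
Let $f\ge0$ be smooth, supported in the ball of radius $\varepsilon$, with $f(0)=1$. Then $\mu_\Lambda*f$ is an absolutely convergent trigonometric series, so its translates form a totally bounded set in the uniform norm. If the translates by $x$ and $y$ differ by less than $1$ in this norm, then $\rho(\Lambda+x,\Lambda+y)\le\varepsilon$. Hence $\Omega$ is totally bounded, and therefore compact.

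If $\Lambda+x_n\to g\Lambda$, then the counting measures converge as tempered distributions. Translation does not change $|c_\xi|$, so $gS=S$. The set $S$ spans $\R^d$, since otherwise $\mu_\Lambda$ would be invariant under a line of translations. As $S$ is locally finite, $P(\Lambda)$ is finite.
\end{proof}

For the rest of this section and in the next one, $\Lambda$ is an $r$-separated almost periodic Delone set and $G$ is a finite subgroup of $P(\Lambda)$. All members of $\Omega$ are then $r$-separated.

The hull is the completion of $\R^d$ in the invariant pseudometric $\rho(\Lambda+x,\Lambda+y)$. So it is a compact abelian group with invariant metric $\rho$ and neutral element $\Lambda$. We write $\dotplus$ for its addition. The homomorphism $\psi(x)=\Lambda+x$ has dense image, and $\omega\dotplus\psi(x)=\omega+x$. Composition with $\psi$ identifies the characters of $\Omega$ with certain vectors $\xi\in\R^d$, by the rule $\xi(\psi(x))=\langle\xi,x\rangle \bmod\Z$.

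For $g\in G$ we have $g(\omega\dotplus\psi(x))=g\omega\dotplus\psi(gx)$. By density there is a continuous automorphism $a_g$ of $\Omega$ such that
\begin{equation}\label{eq:affine}
a_g\psi(x)=\psi(gx),\qquad g(\omega\dotplus\nu)=g\omega\dotplus a_g\nu\quad(\omega,\nu\in\Omega).
\end{equation}
In particular, the group of characters is a $G$-invariant subgroup of $\R^d$.

We now replace $\Omega$ by a torus of finite dimension. Given a finitely generated $G$-invariant subgroup $M_0\subset\R^d$, set
\[
E=\Hom(M_0,\R),\qquad Z=\Hom(M_0,\Z),\qquad T=E/Z.
\]
The group $G$ acts on $E$ by $(gy)(\xi)=y(g^{-1}\xi)$. Define $j\colon\R^d\to E$ by $j(x)(\xi)=\langle\xi,x\rangle$.

\begin{prop}\label{prop:torus}
For a suitable $M_0$ there are $r'>0$, a $\rho$-continuous $Z$-periodic family $(\Lambda_y)_{y\in E}$ of nonempty $r'$-separated sets, and vectors $t_g\in E$ such that
\[
\Lambda_{y+j(x)}=\Lambda_y+x,\qquad g\Lambda_y=\Lambda_{gy+t_g}\qquad(x\in\R^d,\ g\in G).
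\]
If $g\Lambda=\Lambda$, we can take $t_g=0$.
\end{prop}

\begin{proof}
Put $\varepsilon=r/10$. Characters separate points and $\Omega$ is compact. So there are finitely many characters whose common kernel lies in the open $\varepsilon$-ball about the neutral element. Let $M_0$ be generated by their $G$-orbits, and let $N\subset\Omega$ be its annihilator. Then $\Omega/N=T$ and $a_gN=N$.

Let $\omega\in\Omega$, $x\in\omega$ and $\nu\in N$. Since $\rho(\omega\dotplus\nu,\omega)<\varepsilon$, there is a unique point $x_\nu\in\omega\dotplus\nu$ with $|x_\nu-x|<\varepsilon$. It depends continuously on $\nu$. Using the Haar probability measure of $N$, set
\[
\bar x=\int_N x_\nu\,d\nu,\qquad \bar\omega=\{\bar x\mid x\in\omega\}.
\]
The set $\bar\omega$ is $(r-2\varepsilon)$-separated. The map $x\mapsto x_\nu$ is a bijection onto $\omega\dotplus\nu$. Moreover $(x_\nu)_{\nu'}=x_{\nu\dotplus\nu'}$, because these two points lie in the same $r$-separated set and are less than $3\varepsilon$ apart. Hence $\bar\omega$ depends only on the class of $\omega$ in $T$.

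Suppose that $\rho(\omega,\omega')=\delta<\varepsilon$, and that $x\in\omega$, $x'\in\omega'$ satisfy $|x-x'|\le\delta$. Some point of $\omega'\dotplus\nu$ is within $\delta$ of $x_\nu$. That point is within $4\varepsilon$ of $x'_\nu$, so it equals $x'_\nu$. Therefore $\rho(\bar\omega,\bar\omega')\le\delta$.

Finally, $\overline{\omega+x}=\bar\omega+x$. Also $\overline{g\omega}=g\bar\omega$ by \eqref{eq:affine}, since $a_g$ preserves the Haar measure of $N$. Let $\Lambda_y=\bar\omega$ for any $\omega$ with the same class in $T$ as $y$, and let $t_g$ represent the class of $g\Lambda$.
\end{proof}

\section{Sheets and rational forms}\label{sec:sheets}

Fix a family as in Proposition~\ref{prop:torus}. The map $j$ is injective, since a nonempty separated set is not invariant under a line of translations. Put $V=j(\R^d)$ and choose a linear complement $V'$ of $V$ in $E$. Consider the closed $Z$-invariant set
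\[
\Sigma=\{y\in E\mid 0\in\Lambda_y\}=\{y-j(x)\mid y\in V',\ x\in\Lambda_y\}.
\]

If $y$ is close to $y_0$, then $\rho(\Lambda_y,\Lambda_{y_0})<r'/3$. In that case the points of $\Lambda_y$ correspond bijectively to their nearest points in $\Lambda_{y_0}$, and they vary continuously with $y$. So the projection $\Sigma\to V'$ is a covering. Since $V'$ is simply connected, each connected component of $\Sigma$ is open in $\Sigma$ and is the graph of a continuous map $V'\to V$. We call these components \emph{sheets}.

For a sheet $X$, let $Z_X$ be its stabilizer in $Z$, and let $H_X$ be the real span of $Z_X$.

\begin{lem}[cf.\ \cite{La}]\label{lem:sheet}
We have $E=H_X\oplus V$, and $X$ is the graph of a bounded continuous map $H_X\to V$.
\end{lem}

\begin{proof}
The quotient $X/Z_X$ is open and closed in the compact space $\Sigma/Z$. Thus it is a closed manifold with contractible universal cover $X$ and free abelian fundamental group $Z_X$. Comparing its homology modulo $2$ with that of a torus gives
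\[
\dim H_X=\operatorname{rank}Z_X=\dim V'.
\]
By compactness, $X$ lies within bounded distance of $H_X$. Since $X$ projects onto $V'$, so does $H_X$, and hence $H_X$ is a complement of $V$. So $X$ is a continuous graph over $H_X$, at bounded distance from it.
\end{proof}

\begin{lem}\label{lem:brouwer}
Let $H,H'$ be subspaces with $H+H'=E$, and let $s\colon H\to E$ and $s'\colon H'\to E$ be bounded continuous maps. Then $h+s(h)=h'+s'(h')$ for some $h\in H$ and $h'\in H'$.
\end{lem}

\begin{proof}
Choose linear maps $y\mapsto h(y)\in H$ and $y\mapsto h'(y)\in H'$ with $h(y)-h'(y)=y$. The bounded continuous map $y\mapsto s'(h'(y))-s(h(y))$ has a fixed point by Brouwer's theorem.
\end{proof}

\begin{dfn}
A \emph{rational form} of $\R^d$ is the $\Q$-span of a basis of $\R^d$.
\end{dfn}

Let $M\subset\R^d$ be the $\Q$-span of $M_0$, so that $E=\Hom_\Q(M,\R)$. Let $L_X\subset M$ be the annihilator of $Z_X$. It has dimension $d$ over $\Q$, and its annihilator in $E$ is $H_X$. If $x\in\R^d$ is orthogonal to $L_X$, then $j(x)\in H_X\cap V=0$. Hence $L_X$ is a rational form.

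\begin{prop}\label{prop:form}
There is a rational form $L$ of $\R^d$ such that
\begin{itemize}
\item[(1)] $L\cap gL\ne0$ for every $g\in G$;
\item[(2)] if $g\in G$ is a reflection and $g\Lambda=\Lambda$, then $L$ contains a nonzero vector normal to the mirror of $g$.
\end{itemize}
\end{prop}

\begin{proof}
Take $L=L_X$ for any sheet $X$.

(1) The affine map $y\mapsto gy+t_g$ preserves $\Sigma$. It carries $X$ to a sheet $Y$ with $Z_Y=gZ_X$, so that $L_Y=gL$. Suppose that $L\cap gL=0$. Then $H_X+H_Y=E$, and $X$ meets $Y$ by Lemmas~\ref{lem:sheet} and~\ref{lem:brouwer}. Thus $X=Y$ and $L=gL$, a contradiction.

(2) Let $\ell$ be the normal line, and suppose that $L\cap\ell=0$. The fixed space $E^g$ is the annihilator of $(1-g)M\subset\ell$, so $H_X+E^g=E$. By Lemma~\ref{lem:brouwer} the sheet $X$ meets $E^g$. Since $t_g=0$, this gives $gX=X$, and hence $gL=L$. For $v\in L$ outside the mirror we obtain $0\ne v-gv\in L\cap\ell$, a contradiction.
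\end{proof}

\section{Intersecting subspaces and the rank bound}

Lov\'asz \cite{Lo} proved that a fractional matching in an intersecting family of $d$-element sets has total weight at most $d-1+1/d$; see also F\"uredi \cite{Fu}. We adapt this to subspaces by the standard method of uncrossing.

Let $L_1,\dots,L_n$ be subspaces of dimension $d\ge1$ of a finite-dimensional $\Q$-vector space $M$. Repetitions are allowed. For a subspace $F\subset M$ put
\[
x(F)=\big(\dim(F\cap L_1),\dots,\dim(F\cap L_n)\big).
\]
Since $(F+F')\cap L_i$ contains $(F\cap L_i)+(F'\cap L_i)$, in each coordinate we have
\begin{equation}\label{eq:super}
x(F+F')+x(F\cap F')\ge x(F)+x(F').
\end{equation}

\begin{dfn}
A \emph{packing} is a vector $w\in\R^n$ with nonnegative entries such that $\langle w,x(F)\rangle\le\dim F$ for every subspace $F\subset M$. Its \emph{weight} is $|w|=\sum_i w_i$.
\end{dfn}

\begin{lem}\label{lem:lovasz}
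If $L_i\cap L_k\ne0$ for all $i,k$, then every packing has weight at most $d-1+1/d$.
\end{lem}

\begin{proof}
The definition involves finitely many distinct inequalities, and the choice $F=L_i$ gives $w_i\le1$. So the packings form a polytope. Let $w$ be a vertex of maximal weight; clearly $w\neq0$. After discarding the $L_i$ with $w_i=0$, we may assume that all $w_i$ are positive.

Call $F$ \emph{tight} if $\langle w,x(F)\rangle=\dim F$. Since $w$ is a vertex, the vectors $x(F)$ with $F$ tight span $\R^n$. If $F$ and $F'$ are tight, then pairing \eqref{eq:super} with $w$ shows that $F+F'$ and $F\cap F'$ are tight and that \eqref{eq:super} is an equality.

Choose a maximal chain $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_t$ of tight subspaces, and let $F$ be tight. By maximality $F\subset F_t$, and the tight subspace $F_{k-1}+(F\cap F_k)$ is either $F_{k-1}$ or $F_k$. Hence
\[
x(F\cap F_k)-x(F\cap F_{k-1})=x\big(F_{k-1}+(F\cap F_k)\big)-x(F_{k-1})
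\]
is either $0$ or $x(F_k)-x(F_{k-1})$. Summing over $k$ shows that $x(F)$ lies in the span of $x(F_1),\dots,x(F_t)$. Therefore
\[
n\le t\le\dim F_t=\langle w,x(F_t)\rangle\le d\,|w|,
\]
and so $w_i\ge1/d$ for some $i$. The inequality for $F=L_i$ now gives $dw_i+(|w|-w_i)\le d$. Thus $|w|\le d-(d-1)/d$.
\end{proof}

The next step is a variant of a known averaging argument for translates of a subspace; compare Vrana--Zuiddam \cite[\S3.2]{VZ}.

\begin{lem}\label{lem:invariant}
Let a finite group $G$ act linearly on $M$. Let $L\subset M$ be a subspace of dimension $d$ with $L\cap gL\ne0$ for all $g\in G$. Then some nonzero $G$-invariant subspace $F$ satisfies
\[
\dim F\le\big(d-1+\tfrac1d\big)\dim(F\cap L).
\]
\end{lem}

\begin{proof}
Let $c$ be the minimum of $\dim F/\dim(F\cap L)$ over the invariant subspaces $F$ with $F\cap L\ne0$. For an arbitrary subspace $F$ put
\[
\delta(F)=\frac{c}{|G|}\sum_{g\in G}\dim(F\cap gL)-\dim F.
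\]
By \eqref{eq:super}, the sum of two subspaces that maximize $\delta$ also maximizes $\delta$. So there is a largest maximizer, and it is $G$-invariant. On an invariant subspace we have $\delta(F)=c\dim(F\cap L)-\dim F\le0$. Hence $\delta\le0$ everywhere.

This says that the constant vector with entries $c/|G|$ is a packing of the family $(gL)_{g\in G}$. Its weight is $c$, and Lemma~\ref{lem:lovasz} applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\ge2$, let $\Lambda\subset\R^d$ be an almost periodic Delone set, and let $G$ be a finite subgroup of $P(\Lambda)$. Then $G$ preserves a nonzero subgroup of $\R^d$ of rank at most $d(d-1)$.

In particular, this holds for the full point group of every Delone Fourier quasicrystal.
\end{thm}

\begin{proof}
Take $L$ from Proposition~\ref{prop:form} and apply Lemma~\ref{lem:invariant} to $M=\sum_g gL$. We obtain a nonzero invariant $\Q$-subspace $F\subset\R^d$ with $\dim F\le d^2-d+1$. It is enough to find an irreducible one of dimension at most $d^2-d$, since any nonzero orbit in it generates the required subgroup. So we only have to exclude the case where $F$ is irreducible of dimension $d^2-d+1$.

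In that case the inequality of Lemma~\ref{lem:invariant} forces $L\subset F$. Hence $\C^d$ is a quotient of the representation $F\otimes_\Q\C$. The irreducible constituents of $F\otimes_\Q\C$ are Galois conjugate, so they have a common dimension. It divides both $d$ and $d^2-d+1$, and therefore equals $1$. Thus $G$ acts on $F$ through a cyclic group of some order $m$, and $\dim F=\varphi(m)$. This is impossible, because $d^2-d+1$ is odd and greater than $1$.

The last assertion follows from Lemma~\ref{lem:fqap}.
\end{proof}

\begin{cor}\label{cor:phi}
Let $\Lambda$ be as in the theorem. If all eigenvalues of $g\in P(\Lambda)$ are primitive $n$-th roots of unity, then $\varphi(n)\le d(d-1)$. For $d=2$ the only finite rotation orders are $1,2,3,4,6$.
\end{cor}

\begin{proof}
Every $g$-invariant $\Q$-subspace of $\R^d$ is a vector space over the $n$-th cyclotomic field.
\end{proof}

\section{Symmetric Fourier quasicrystals}

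We start with a one-dimensional example of the type introduced by Kurasov--Sarnak \cite{KS}. Fix an irrational number $0<\theta<1$ and a number $0<\varepsilon\le1/5$. Put
\[
\eta(t)=t+\tfrac1\pi\arg\big(1-\varepsilon e^{-2\pi i\theta t}\big),\qquad A_\alpha=\eta^{-1}(\alpha+\Z)\quad(\alpha\in\R/\Z),
\]
with the principal value of the argument. We have
\[
|\eta(t)-t|\le\varepsilon/2,\qquad |\eta'(t)-1|\le\frac{2\theta\varepsilon}{1-\varepsilon}\le\frac12.
\]
Hence $A_\alpha$ is a Delone set, and each of its points is within $\varepsilon/2$ of $\alpha+\Z$.

\begin{lem}\label{lem:line}
The sets $A_\alpha$ have the following properties.
\begin{itemize}
\item[(1)] Each $A_\alpha$ is a Fourier quasicrystal.
\item[(2)] Each $A_\alpha$ meets every arithmetic progression in a finite set.
\item[(3)] If $s_n\to\beta$ and $\theta s_n\to0$ modulo $\Z$, then $\rho(A_\alpha+s_n,A_{\alpha+\beta})\to0$.
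\end{itemize}
\end{lem}

\begin{proof}
Writing $z=e^{2\pi i\theta t}$, we have
\begin{equation}\label{eq:blaschke}
e^{2\pi i\eta(t)}=e^{2\pi i(1-\theta)t}\,\frac{z-\varepsilon}{1-\varepsilon z}.
\end{equation}

(1) For a Schwartz function $f$, the function $f\circ\eta^{-1}$ is again Schwartz. Poisson summation applied to it gives
\[
\mu_{A_\alpha}=\sum_{n\in\Z}\eta'(t)\,e^{2\pi in(\eta(t)-\alpha)}.
\]
For $n>0$ the $n$-th term is a constant multiple of the derivative of $e^{2\pi in\eta}$. By \eqref{eq:blaschke} it is an absolutely convergent trigonometric series with frequencies $n(1-\theta)+m\theta$, $m\ge0$. The terms with $n<0$ are the complex conjugates of these. The term with $n=0$ has frequencies in $\theta\Z$. All coefficients are bounded by $\sup\eta'$, and only $O(R^2)$ pairs $(n,m)$ give a frequency in $[-R,R]$. This proves (1).

(2) By \eqref{eq:blaschke}, $A_\alpha$ is the real zero set of an exponential polynomial. The Skolem--Mahler--Lech theorem \cite{Lech} says that a complex linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression. So if (2) fails, then $a+bn\in A_\alpha$ for some $a$, some $b\ne0$ and all $n\ge0$. Every $bn$ is then within $1/5$ of an integer, which forces $b\in\Z$. It follows that $\eta(t)-t$ is constant on this progression. But the corresponding values of $z$ are dense in the unit circle, and $\arg(1-\varepsilon\bar z)$ is not constant there.

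(3) Put $\eta_s(t)=\eta(t-s)+s$, so that $A_\alpha+s=\eta_s^{-1}(\alpha+s+\Z)$. The functions $\eta_{s_n}$ converge uniformly to $\eta$ and have derivative at least $1/2$. Hence their inverses converge uniformly to $\eta^{-1}$.
\end{proof}

Let $G\subset O(d)$ be finite, let $\Gamma\subset\R^d$ be a lattice, and put $M_\Gamma=\sum_{g\in G}g\Gamma$. By a \emph{system of phases} we mean a homomorphism $g\mapsto b_g$ from $G$ to the group of $G$-invariant homomorphisms $M_\Gamma\to\R/\Z$. The trivial system is allowed.

\begin{thm}\label{thm:construct}
Suppose that for each $g\ne1$ in $G$ there is a vector $v\in\Gamma\cap g\Gamma$ with $gv\ne v$ or $b_g(v)\ne0$. Then there is a Delone Fourier quasicrystal $\Lambda\subset\R^d$ such that
\begin{itemize}
\item[(1)] $G\subset P(\Lambda)$, and $g\Lambda=\Lambda$ whenever $b_g=0$;
\item[(2)] $\Lambda$ meets every arithmetic progression in a finite set.
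\end{itemize}
\end{thm}

\begin{proof}
For each $k\ne1$ in $G$, fix a vector $v^k\in\Gamma\cap k\Gamma$ as in the hypothesis, and put $u^k=k^{-1}v^k\in\Gamma$. For a generic $y\in\R^d$, all the elements
\[
\gamma_k=\langle v^k-u^k,y\rangle-b_k(v^k)\in\R/\Z
\]
are nonzero. Fix such a $y$. Choose $\theta$ with $M_\Gamma\cap\theta M_\Gamma=0$, which excludes only countably many values. Choose a basis $v_1,\dots,v_d$ of $\Gamma$, and set
\[
\alpha(g,i)=\langle v_i,y\rangle+b_g(v_i),\qquad
\Lambda_g=\{x\in\R^d\mid\langle gv_i,x\rangle\in A_{\alpha(g,i)}\text{ for all }i\}.
\]

Each $\Lambda_g$ is the image of a product of $d$ sets $A_\alpha$ under a linear isomorphism. By Lemma~\ref{lem:line} it is a Delone Fourier quasicrystal. It satisfies (2), because the step of a progression has nonzero inner product with some $gv_i$. We take $\Lambda=\bigcup_{g\in G}\Lambda_g$.

For $x\in\Lambda_g$ and fixed $u\in\Gamma$ we have
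\[
\langle gu,x\rangle=\langle u,y\rangle+b_g(u)+O(\varepsilon)\pmod\Z,
\]
where the implied constant depends only on the coordinates of $u$. Let $x'\in\Lambda_{gk}$ with $k\ne1$. Since $gv^k=gku^k$ and $b_{gk}(u^k)=b_g(v^k)+b_k(v^k)$, we obtain
\[
\langle gv^k,x-x'\rangle=\gamma_k+O(\varepsilon)\pmod\Z.
\]
So for small $\varepsilon$ the sets $\Lambda_g$ are at positive distance from each other. Then $\Lambda$ is a Delone set, and $\mu_\Lambda=\sum_g\mu_{\Lambda_g}$ shows that it is a Fourier quasicrystal.

It remains to prove (1). For $k\in G$ we have
\[
k\Lambda_g=\{x\mid\langle kgv_i,x\rangle\in A_{\alpha(kg,i)-b_k(kgv_i)}\text{ for all }i\}.
\]
If $b_k=0$, this is $\Lambda_{kg}$. In general we apply Kronecker's theorem to the subgroup $M_\Gamma\oplus\theta M_\Gamma$ of $\R^d$. It provides vectors $x_n$ such that, for all $u\in M_\Gamma$,
\[
\langle u,x_n\rangle\to-b_k(u),\qquad\theta\langle u,x_n\rangle\to0\pmod\Z.
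\]
By Lemma~\ref{lem:line}(3) we have $\Lambda_{kg}+x_n\to k\Lambda_g$ for every $g$. Hence $\Lambda+x_n\to k\Lambda$.
\end{proof}

\begin{cor}\label{cor:free}
Let $G\subset O(d)$ be a finite group acting freely on the unit sphere. The following are equivalent.
\begin{itemize}
\item[(1)] $G$ lies in the point group of an almost periodic Delone set.
\item[(2)] Some rational form $L$ satisfies $L\cap gL\ne0$ for all $g\in G$.
\item[(3)] $G$ preserves a Delone Fourier quasicrystal.
\end{itemize}
\end{cor}

\begin{proof}
Proposition~\ref{prop:form} shows that (1) implies (2). Given (2), apply Theorem~\ref{thm:construct} with trivial phases to a lattice that spans $L$ over $\Q$. Finally, (3) implies (1) by Lemma~\ref{lem:fqap}.
\end{proof}

\begin{ex}\label{ex:singer}
Let $d=2m$ be even, let $p>d$ be a prime, and put $\zeta=e^{2\pi i/p}$. Let $g$ be the direct sum of the plane rotations through the angles $2\pi a/p$, $a=1,3,\dots,d-1$. All its eigenvalues are primitive $p$-th roots of unity. Choose a vector $v$ with a nonzero component in each plane.

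For any $d$-element subset $D\subset\Z/p$, the vectors $g^kv$, $k\in D$, form a basis of $\R^d$. Indeed, in an eigenbasis their matrix is, up to scaling of rows and columns, the Vandermonde matrix of the distinct numbers $\zeta^{2k}$. Let $\Gamma$ be the lattice they generate. If $k,k'\in D$, then
\[
g^kv\in\Gamma\cap g^{k-k'}\Gamma.
\]
So whenever $D-D=\Z/p$, the rotation $g$ preserves a Delone Fourier quasicrystal.

By Singer's theorem \cite{Si}, for each prime power $q$ the group $\Z/(q^2+q+1)$ has a subset $D$ of size $q+1$ whose differences cover it. If $q$ is odd and $p=q^2+q+1$ is prime, then for $d=q+1$ we get
\[
\varphi(p)=d(d-1).
\]
This is equality in Theorem~\ref{thm:main} and Corollary~\ref{cor:phi}. The first cases are $(d,p)=(4,13)$, $(6,31)$ and $(18,307)$. In the first one we can take $D=\{0,1,3,9\}$.

For arbitrary $d=2m$, the differences of
\[
\{1,2,\dots,m\}\cup\{2m,3m,\dots,(m+1)m\}
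\]
cover all integers of absolute value at most $m^2+m-1$. Reduce this set modulo $p$, and enlarge it to $d$ elements if necessary. We see that every prime $p$ with $d<p\le d^2/2+d-1$ occurs. By the prime number theorem, the bound is therefore sharp up to a factor $2+o(1)$ in all even dimensions.

For $d=4$ we have obtained $p=5,7,11,13$. Lattices give $p=2,3$, and Corollary~\ref{cor:phi} excludes all larger primes.
\end{ex}

\begin{rem}
The hypothesis on eigenvalues in Corollary~\ref{cor:phi} cannot be dropped. Suppose that $g$ has order $n$ and fixes a vector $v_1\ne0$. Let $\Gamma$ be the sum of $\Z v_1$ and a lattice in $v_1^\perp$. For $l\in\Z$ and $u\in M_\Gamma\cap v_1^\perp$ put $b_{g^k}(lv_1+u)=kl/n$. Theorem~\ref{thm:construct} applies with $v=v_1$. So $g$ lies in the point group of a Delone Fourier quasicrystal, for every $n$.
\end{rem}

\section{Reflection groups}

The irreducible finite reflection groups that preserve no lattice are $H_3$, $H_4$ and the dihedral groups $I_2(m)$ with $m=5$ or $m\ge7$. Put $\tau=\frac12(1+\sqrt5)$ and $\sigma=\frac12(1-\sqrt5)$.

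\begin{ex}\label{ex:H3}
Let $G$ be the group of type $H_3$. It is the symmetry group of the dodecahedron whose vertices are $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(0,\pm\tau^{-1},\pm\tau)$. Let $C$ be the set of the eight vertices $(\pm1,\pm1,\pm1)$, and let $\Gamma$ be the lattice it generates. The $G$-orbit of $C$ consists of the five inscribed cubes. Each vertex lies in exactly two of them, and any two of them share a pair of opposite vertices.

The group $M_\Gamma$ is generated by the twenty vertices. The sum of the coordinates of each vertex is congruent to $1$ modulo $2\Z[\tau]$. So there is a homomorphism $\chi\colon M_\Gamma\to\R/\Z$ that equals $1/2$ on every vertex, and it is $G$-invariant. Put $b_g=0$ if $\det g=1$, and $b_g=\chi$ otherwise.

Let $g\ne1$. If $gC=C$, then $g$ moves some vector of $C$. If $gC\neq C$, take $v\in C\cap gC$. When $\det g=-1$ we have $b_g(v)\ne0$. When $\det g=1$ we have $gv\ne v$, because a rotation fixing $v$ has order $3$ and so preserves both cubes through $v$.

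Thus Theorem~\ref{thm:construct} applies. It gives a Delone Fourier quasicrystal in $\R^3$ that is invariant under the $60$ icosahedral rotations and whose point group contains $H_3$.

The representation $\R^3$ of $H_3$ is absolutely irreducible and has irrational character. So every nonzero invariant subgroup has rank at least $6$, and Theorem~\ref{thm:main} is sharp for $d=3$.
\end{ex}

We turn to $H_4$. Put $K=\Q(\tau)$ and identify $\R^4$ with the quaternions. The rotation subgroup $W^+$ of $H_4$ consists of the maps $x\mapsto axb^{-1}$, where $a$ and $b$ run over the binary icosahedral group. The elements of that group have coordinates in $K$, so $W^+$ acts on $U=K^4$.

We regard $U$ as a vector space of dimension $8$ over $\Q$. It is the rational span of the $E_8$ lattice in the icosian model of Moody--Patera \cite{MP}. Following Lanini--Zainoulline \cite[\S2]{LZ}, we split this Weil restriction into the eigenspaces of multiplication by $\tau$:
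\[
U\otimes_\Q\R=U_\tau\oplus U_\sigma.
\]
Both summands can be identified with $\R^4$ in such a way that $u\in U$ has components $u$ and $\bar u$, where the bar is the Galois conjugation of $K$. An element of $W^+$ acts on $U_\tau$ by its own matrix and on $U_\sigma$ by the conjugate matrix.

\begin{lem}\label{lem:wedge}
The space of $W^+$-invariants in $\ext^4(U_\tau\oplus U_\sigma)$ is $\ext^4U_\tau\oplus\ext^4U_\sigma$.
\end{lem}

\begin{proof}
The two lines are invariant pointwise, since all determinants equal $1$. We have to show that $\ext^iU_\tau\otimes\ext^{4-i}U_\sigma$ has no invariants for $i=1,2,3$. All these exterior powers are self-dual, and $\ext^3\simeq\ext^1$ for both summands.

The representations $U_\tau$ and $U_\sigma$ are irreducible. They are not isomorphic, because the trace $4\operatorname{Re}a$ of $x\mapsto ax$ is irrational when $a$ has order $5$. This settles $i=1,3$.

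The space $\ext^2U_\tau$ is the sum of two irreducible representations of dimension $3$, with characters $4(\operatorname{Re}a)^2-1$ and $4(\operatorname{Re}b)^2-1$. These take irrational values at elements of order $5$. So the two characters and their Galois conjugates are pairwise distinct, which settles $i=2$.
\end{proof}

\begin{prop}\label{prop:H4}
For every rational form $L$ of $\R^4$ there is $g\in W^+$ with $L\cap gL=0$.
\end{prop}

\begin{proof}
Suppose not, and let $v_1,\dots,v_4$ be a basis of $L$.

We first reduce to the case $L\subset U$. Write $v_i=\sum_k t_kv_{ik}$, where $v_{ik}\in U$ and the real numbers $t_1,\dots,t_s$ are linearly independent over $K$. The determinant of the four vectors $\sum_k y_kv_{ik}$ is a polynomial in $y$ that is nonzero at $y=t$. Hence it is nonzero at some $y\in K^s$. The map
\[
\bigoplus_k t_kU\to U,\qquad \sum_k t_ku_k\mapsto\sum_k y_ku_k,
\]
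is $\Q$-linear, $W^+$-equivariant and injective on $L$. The image of $L$ is again a rational form that meets all its translates. So we may assume that $L\subset U$.

Put $\omega=v_1\wedge\dots\wedge v_4\in\ext^4_\Q U$. Since any two translates of $L$ intersect, we have $g\omega\wedge g'\omega=0$ for all $g,g'\in W^+$. So the average $\omega_0$ of the elements $g\omega$ satisfies $\omega_0\wedge\omega_0=0$.

On the other hand, let $\Delta=\det(v_1,\dots,v_4)\in K^\times$, and let $e_\tau$ and $e_\sigma$ be the standard generators of $\ext^4U_\tau$ and $\ext^4U_\sigma$. By Lemma~\ref{lem:wedge},
\[
\omega_0=\Delta\,e_\tau+\bar\Delta\,e_\sigma,\qquad\text{so}\qquad\omega_0\wedge\omega_0=2\Delta\bar\Delta\;e_\tau\wedge e_\sigma\ne0.
\]
This is a contradiction.
\end{proof}

\begin{thm}\label{thm:coxeter}
Let $W\subset O(d)$ be an irreducible finite reflection group.
\begin{itemize}
\item[(1)] $W$ lies in the point group of a Delone Fourier quasicrystal if and only if it is a Weyl group or has type $H_3$.
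\item[(2)] $W$ preserves a Delone Fourier quasicrystal if and only if it is a Weyl group.
\item[(3)] The rotation subgroup of $W$ preserves a Delone Fourier quasicrystal if and only if $W$ is a Weyl group or has type $H_3$.
\end{itemize}
The same statements hold for almost periodic Delone sets.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fqap} it suffices to prove existence for Fourier quasicrystals and non-existence for almost periodic sets.

A Weyl group preserves a lattice. The existence statements for $H_3$ are Example~\ref{ex:H3}. The rotation subgroups of the non-crystallographic dihedral groups lie in no point group, by Corollary~\ref{cor:phi}. The same holds for the rotation subgroup of $H_4$, by Propositions~\ref{prop:form} and~\ref{prop:H4}.

It remains to show that $H_3$ preserves no almost periodic Delone set. Otherwise, by Proposition~\ref{prop:form}(2), some rational form would contain a nonzero multiple of every root. Any four coplanar root lines would then have a rational cross-ratio. But $H_3$ has coplanar root lines at angles $0$, $\pi/5$, $2\pi/5$, $3\pi/5$, and their cross-ratio is
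\[
\frac{\sin^2(2\pi/5)}{\sin(\pi/5)\sin(3\pi/5)}=\tau.\qedhere
\]
\end{proof}

\begin{rem}
Every irreducible finite subgroup of $O(3)$ is conjugate to a subgroup of $B_3$ or $H_3$. So each of them lies in the point group of a Delone Fourier quasicrystal, while in the plane only the crystallographic groups do. In dimension four, the symmetry of the Elser--Sloane quasicrystal \cite{ES} is impossible for a Delone Fourier quasicrystal, although rotations of order $13$ are possible.
\end{rem}

\begin{thebibliography}{AKKV}

\bibitem[AK]{AK} L.~Alon, M.~Kummer, \emph{A characterization of uniformly discrete crystalline measures with unit weights}, arXiv:2611.24286.

\bibitem[AKKV]{AKKV} L.~Alon, M.~Kummer, P.~Kurasov, C.~Vinzant, \emph{Higher dimensional Fourier quasicrystals from Lee--Yang varieties}, Invent. Math. (2025), arXiv:2407.11184.

\bibitem[BG]{BG} M.~Baake, U.~Grimm, \emph{Aperiodic Order. Vol.~1}, Cambridge University Press, 2013.

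\bibitem[ES]{ES} V.~Elser, N.~J.~A.~Sloane, \emph{A highly symmetric four-dimensional quasicrystal}, J. Phys. A 20 (1987).

\bibitem[Fa]{Fa} S.~Favorov, \emph{Fourier quasicrystals and Lagarias' conjecture}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem[FHS]{FHS} D.~M.~Frenkel, C.~L.~Henley, E.~D.~Siggia, \emph{Topological constraints on quasicrystal transformations}, Phys. Rev. B 34 (1986).

\bibitem[Fu]{Fu} Z.~F\"uredi, \emph{Maximum degree and fractional matchings in uniform hypergraphs}, Combinatorica 1 (1981).

\bibitem[KL]{KL} P.~A.~Kalugin, L.~S.~Levitov, \emph{Icosahedral quasicrystals with continuous phasons}, Int. J. Mod. Phys. B 3 (1989).

\bibitem[KS]{KS} P.~Kurasov, P.~Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. 61 (2020).

\bibitem[LZ]{LZ} M.~Lanini, K.~Zainoulline, \emph{Twisted quadratic foldings of root systems}, arXiv preprint, 2018.

\bibitem[La]{La} W.~Lawton, \emph{Bohr almost periodic sets of toral type}, arXiv:2107.10611.

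\bibitem[LT]{LT} W.~Lawton, A.~Tsikh, \emph{Fourier quasicrystals on $\R^n$}, arXiv:2403.08659.

\bibitem[Lec]{Lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. 2 (1953).

\bibitem[Lev]{Le} L.~S.~Levitov, \emph{Continuous atomic surfaces}, J. Phys. France 50 (1989).

\bibitem[Lo]{Lo} L.~Lov\'asz, \emph{On minimax theorems of combinatorics} (in Hungarian), Mat. Lapok 26 (1975).

\bibitem[MP]{MP} R.~V.~Moody, J.~Patera, \emph{Quasicrystals and icosians}, J. Phys. A 26 (1993).

\bibitem[Si]{Si} J.~Singer, \emph{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. 43 (1938).

\bibitem[VZ]{VZ} P.~Vrana, J.~Zuiddam, \emph{The asymptotic spectrum of tensors is connected}, arXiv:2611.34664.

\bibitem[We]{We} D.~Wei, \emph{Fourier quasicrystals with positive integer masses are sections of Lee--Yang cycles}, arXiv:2610.10652.

\end{thebibliography}

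\end{document}
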